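\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\V}{\mathcal{O}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Lrn}{\mathbb{L}at_r^n(K)}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

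\begin{document}
\title[Normality of Lattice Varieties]{A Short Proof of the Normality of Varieties of Special Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20G25, 14L15, 14M15}
\keywords{Witt Vectors, Lattice Varieties, Frobenius Kernels, Chow Forms}

\begin{abstract}
The lattice variety of Haboush and Sano is defined by a universal flat family of submodule schemes of a free module over the truncated Witt vectors. By dividing out a Frobenius kernel we fiber it over a projective space, with a smaller variety of the same kind as fiber. It is therefore smooth and projective. This gives a short proof that it is a normal projective variety and locally a complete intersection. Contrary to the original description, several of its points may determine the same lattice. We use a resultant to contract it onto a normal projective variety whose points are exactly the lattices. Finally we compute the canonical class of this second variety and deduce that it is not locally a complete intersection.
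\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Haboush \cite{Ha} proposed certain projective schemes as mixed characteristic counterparts of Schubert varieties in the affine Grassmannian. To describe them, fix an algebraically closed field $k$ of characteristic $p>0$. Write $\W$ for the ring scheme of Witt vectors over $k$ and $\W_N$ for its truncation of length $N$. The Teichm\"uller map $\xi$, the Frobenius $\sigma$ and the Verschiebung $V$ satisfy
\begin{equation}\label{witt}
\begin{aligned}
\xi(t)x&=(tx_0,t^px_1,t^{p^2}x_2,\dots), &\qquad \sigma x&=(x_0^p,x_1^p,\dots),\\
Vx&=(0,x_0,x_1,\dots), & a\cdot Vx&=V(\sigma(a)x).
\end{aligned}
\end{equation}
Put $\V=\W(k)$, $K=\V[1/p]$ and $F=\V^n$, where $n\geq2$, and let $r\geq 1$. The special lattices in $K^n$ are those with the same top exterior power as $F$. Multiplication by $p^r$ turns the special lattices inside $p^{-r}F$ into the submodules of $F$ of colength $N=nr$. These contain $p^NF$, so they give closed subgroups of $\W_N^n$. The lattice variety $\Lrn$ is obtained by letting such subgroups move in flat families.

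The main theorem of Haboush and Sano \cite[Theorem 4.2]{HS} states that \emph{$\Lrn$ is a normal projective variety and locally a complete intersection}. Their argument, the first version of which they attribute to Sano, takes existence, projectivity, irreducibility and the codimension of the singular locus from \cite{Ha}. It then covers $\Lrn$ by a complete intersection of matrices and applies theorems of Avramov and Serre. We prove directly that $\Lrn$ exists and is a \emph{smooth} projective variety. The proof consists of one lemma on the kernel of $\sigma$, one application of flat descent and an induction. It uses no result of \cite{Ha} or \cite{HS} and no Hilbert scheme.

The statement needs a correction, which we make at the outset. In \cite{HS} the variety $\Lrn$ is \emph{defined} by its universal flat family. It is also \emph{described} as a variety whose points are the lattices, with a dense $\SL(n,\V)$-orbit whose complement has codimension two. No variety fits both accounts. The moduli scheme of flat families is disconnected, and lattices with different elementary divisors lie on different components. We keep the definition and let $\Lrn$ be the component containing the orbit which is meant to be dense. For this variety we prove the whole theorem, for all $p$, $n$ and $r$, and we prove it for every other component as well. If one keeps the description instead, the theorem is false. We construct a normal projective variety which fits the description, and we show that no projective variety which fits it is locally a complete intersection.

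The closest earlier work is that of Kreidl \cite{K1,K2}. He placed these families in the multigraded Hilbert scheme and pointed out that \cite{Ha} overlooks their nonreduced members. For a Frobenius twisted power series ring, whose addition is componentwise, he proved that the orbit closures are iterated Grassmann bundles \cite[Theorem 1.1]{K1}. He noted that his method does not carry over directly to Witt vectors. There he suggested an analogy with Demazure resolutions and worked out the case $n=2$, $r=1$. Theorem~\ref{tower} below is a Witt vector counterpart of his theorem. In the category of perfect schemes, Zhu \cite{Z} and Bhatt and Scholze \cite{BS} constructed the space of lattices and its Demazure resolutions, and \cite{BS} proves projectivity. Models of finite type are discussed in \cite[Appendix B]{Z} and \cite{CL}. Perfection does not retain the complete intersection property, and we use none of these results.

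Section~\ref{lv} fixes the moduli problem. Section~\ref{fk} contains the inductive step and Section~\ref{mt} completes the proof of the theorem. The rest of the paper is not needed for that proof. In Section~\ref{cmp} we construct the variety whose points are lattices, and in Section~\ref{can} we show that it is not Gorenstein.

\section{Lattice Varieties}\label{lv}

A \emph{flat family of codimension $N$} over a locally Noetherian $k$-scheme $Y$ is a closed $\W_N$-submodule scheme of $\W_N^n\times Y$ which is flat over $Y$ and has fibers of dimension $N(n-1)$. Let $\mathcal{M}_N$ be the functor of such families. For $N=nr$ this is the moduli problem by which $\Lrn$ is defined in \cite[\S2]{HS}.

We shall identify a family with its inverse image in $\W^n\times Y$. The coordinate ring of $\W^n$ is
\[
A=k[x_{i,j}:1\leq i\leq n,\ j\geq0],\qquad \deg x_{i,j}=p^j.
\]
Its graded pieces $A_d$ are finite dimensional. By \eqref{witt} the grading is the one given by the scalars $\xi(t)$. Thus $\W$-linear automorphisms preserve it, and submodule schemes have homogeneous ideals.

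\begin{definition}
Let $R$ be a $k$-algebra. A closed subgroup scheme $H\subseteq\W^n_R$ is \emph{admissible} if its ideal $I$ is homogeneous and each graded piece of $R[H]=(R\otimes A)/I$ is a projective $R$-module. At each point of $\Spec R$ it has a Hilbert series $h_H(t)=\sum_d\operatorname{rank}(R[H]_d)\,t^d$. Let $\bm=(m_0,m_1,\dots)$ be a sequence of integers with $0\leq m_j\leq n$. We say that $H$ has \emph{type} $\bm$ if at every point
\[
h_H(t)=\prod_{j\geq0}(1-t^{p^j})^{m_j-n}.
\]
The set of admissible subgroups of type $\bm$ is written $\LL_{\bm}(R)$.
\end{definition}

The functor $\LL_{\bm}$ is a Zariski sheaf, and the series determines $\bm$. A flat family is admissible, because the graded pieces of its coordinate ring are coherent and flat. Its Hilbert series is therefore constant when $Y$ is connected.

Consider a lattice of colength $N$ with elementary divisors $p^{\nu_1},\dots,p^{\nu_n}$, with its reduced scheme structure. After a change of basis its equations are $x_{i,j}=0$ for $j<\nu_i$. Its type is thus given by $m_j=\#\{i:\nu_i>j\}$. In particular, \emph{lattices with different elementary divisors never occur as fibers of one flat family over a connected base.} The dense orbit of \cite[Lemma 7.1]{HS} consists of the lattices $L$ with $F/L$ cyclic. These have type $(1^N)=(1,\dots,1,0,0,\dots)$.

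\begin{definition}
The lattice variety $\Lrn$ is the connected component of $\mathcal{M}_{nr}$ which contains the lattices with cyclic quotient.
\end{definition}

That $\mathcal{M}_{nr}$ is a scheme and has such a component will be part of Theorem~\ref{main}.

\begin{remark}\label{line}
Let $N\geq 2$. For $[u:v]\in\pr^1$ consider the equations
\begin{equation}\label{curve}
x_{1,0}=\dots=x_{1,N-2}=0,\qquad u\,x_{1,N-1}+v\,x_{2,0}^{p^{N-1}}=0.
\end{equation}
The last expression is additive on the subgroup defined by the others, and locally on $\pr^1$ it is monic in one variable up to a unit. So \eqref{curve} is an admissible subgroup of type $(1^N)$ over $\pr^1$. For $u\neq0$ the fiber is a lattice with cyclic quotient. The limit at $u=0$ is not reduced.
\end{remark}

\section{Division by a Frobenius Kernel}\label{fk}

This section supplies the step of the induction. Fix $m$ with $0\leq m\leq n$. Let $E=(V\W)^m\times\W^{n-m}$ be the subgroup of $\W^n$ with equations $x_{1,0}=\dots=x_{m,0}=0$. Define a homomorphism $\varphi:E\to\W^n$ by
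\[
\varphi(Vy_1,\dots,Vy_m,x_{m+1},\dots,x_n)=(y_1,\dots,y_m,\sigma x_{m+1},\dots,\sigma x_n).
\]
By \eqref{witt} it is semilinear, that is, $\varphi(ax)=\sigma(a)\varphi(x)$. On coordinates,
\[
\varphi^*x_{i,j}=x_{i,j+1}\quad(i\leq m),\qquad \varphi^*x_{i,j}=x_{i,j}^p\quad(i>m).
\]
Hence $\varphi^*$ multiplies degrees by $p$. Moreover $k[E]$ is free over $A$ on the monomials in the $x_{i,j}$, $i>m$, with all exponents less than $p$. These monomials are also a basis of the coordinate ring of
\[
D=\ker\varphi=0\times(\ker\sigma)^{n-m}.
\]
By expansion in base $p$, for each fixed $i>m$ there is exactly one such monomial in each degree. So their generating series is $(1-t)^{m-n}$.

\begin{lemma}\label{key}
Let $J\subseteq R[D]$ be a homogeneous ideal defining a subgroup scheme of $D_R$. If $J_1=0$, then $J=0$.
\end{lemma}

\begin{proof}
We first recall why $k[\ker\sigma]$ is a divided power algebra, a known fact (see \cite[Lemma 3.2.6]{D}). The Artin--Hasse series $\AH(T)=\exp(\sum_iT^{p^i}/p^i)$ has coefficients in $\mathbb{Z}_{(p)}$ and agrees with $\exp T$ modulo $T^p$. The map $x\mapsto\prod_j\AH(x_jT^{p^j})$ takes Witt sums to products, since over $\mathbb{Q}$ its logarithm is linear in the ghost components. On $\ker\sigma$ we have $x_j^p=0$, so the product is
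\[
\sum_{d\geq0}\gamma_d(x)T^d,\qquad \gamma_d(x)=\prod_j\frac{x_j^{d_j}}{d_j!},
\]
where the $d_j$ are the digits of $d$ in base $p$. For a multi-index $\alpha=(\alpha_i)_{i>m}$ put $\gamma_\alpha=\prod_i\gamma_{\alpha_i}(x_i)$, which has degree $|\alpha|$. The $\gamma_\alpha$ are a basis of $R[D]$, and the coaddition is
\[
\Delta\gamma_\alpha=\sum_{\beta+\beta'=\alpha}\gamma_\beta\otimes\gamma_{\beta'}.
\]

Suppose that $f=\sum_{|\alpha|=d}c_\alpha\gamma_\alpha$ is a nonzero homogeneous element of $J$ of least degree. A subgroup contains the zero section, so $J_0=0$ and $d\geq2$. Now $\Delta f$ maps to zero in $(R[D]/J)^{\otimes2}$, and $J$ vanishes in degrees $1$ and $d-1$. Hence the component of $\Delta f$ of bidegree $(1,d-1)$ is zero. This says that $c_{\beta+\beta'}=0$ whenever $|\beta|=1$ and $|\beta'|=d-1$. Every $\alpha$ of degree $d$ is such a sum, so $f=0$, a contradiction.
\end{proof}

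\begin{proposition}\label{step}
The map $H'\mapsto H=\varphi^{-1}(H')$ is a bijection, natural in $R$, from the admissible subgroups of $\W_R^n$ onto the admissible subgroups whose ideal satisfies
\begin{equation}\label{nf}
I_1=Rx_{1,0}+\dots+Rx_{m,0}.
\end{equation}
Their Hilbert series are related by
\begin{equation}\label{rec}
h_H(t)=(1-t)^{m-n}\,h_{H'}(t^p).
\end{equation}
\end{proposition}

\begin{proof}
The affine morphism $\varphi$ is faithfully flat and $E\times_{\W^n}E\simeq E\times D$. By flat descent \cite[VIII, \S1]{SGA}, inverse image identifies the closed subschemes of $\W^n_R$ with the $D$-stable closed subschemes of $E_R$. Being a subgroup can be checked after a faithfully flat extension. So the closed subgroups $H'$ of $\W^n_R$ correspond to the closed subgroups $H$ with $D_R\subseteq H\subseteq E_R$.

The two ideals are obtained from one another by extension and contraction along $\varphi^*$, so one is homogeneous if and only if the other is. In that case $R[H]$ is free over $R[H']$ on the monomials described above, one of which is $1$. Hence $H$ is admissible if and only if $H'$ is, and \eqref{rec} holds. The equations of $H$ inside $E_R$ have degree at least $p$, which gives \eqref{nf}.

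It remains to see that an admissible $H$ satisfying \eqref{nf} lies between $D_R$ and $E_R$. Clearly $H\subseteq E_R$. The ideal of the subgroup $H\cap D_R$ in $R[D]$ is homogeneous and vanishes in degree one. By Lemma~\ref{key} it is zero, so $D_R\subseteq H$.
\end{proof}

Over a perfect field, such a recursion is suggested by Schoeller's Dieudonn\'e theory for graded Hopf algebras \cite{S}. What matters here is that it holds over every $R$, including nonreduced rings.

\section{The Main Theorem}\label{mt}

We now apply Proposition~\ref{step} over the charts of a Grassmannian.

\begin{theorem}\label{tower}
Suppose that $\sum_jm_j=N$ is finite.
\begin{enumerate}
\item Every $H\in\LL_{\bm}(R)$ is a $\W$-submodule scheme containing $V^N\W^n_R$. Locally on $\Spec R$ its ideal has $N$ homogeneous generators, $m_j$ of them of degree $p^j$.
\item The functor $\LL_{\bm}$ is represented by a smooth, irreducible, projective variety of dimension $\sum_jm_j(n-m_j)$.
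\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the least $\ell$ such that $m_j=0$ for all $j\geq\ell$. If $\ell=0$, comparison of ranks gives $I=0$, and $\LL_{\bm}=\Spec k$.

Let $\ell>0$, and put $m=m_0$ and $\bm'=(m_1,m_2,\dots)$. For $H$ of type $\bm$, the module $I_1$ is a direct summand of rank $m$ of $R\otimes A_1=R^n$. This defines a map $\pi:\LL_{\bm}\to\Gr(m,n)$. Over a standard affine chart $U$, after the coordinates are renumbered, $I_1$ has a unique basis of the form $x_{i,0}+\sum_{l>m}c_{i,l}x_{l,0}$, $i\leq m$. The $c_{i,l}$ are the coordinates on $U$. The $\W$-linear automorphism
\[
x_i\longmapsto x_i+\sum_{l>m}\xi(c_{i,l})x_l\quad(i\leq m),\qquad x_i\longmapsto x_i\quad(i>m)
\]
carries $H$ to a subgroup satisfying \eqref{nf}. So Proposition~\ref{step} gives an isomorphism of functors over $U$,
\begin{equation}\label{triv}
\pi^{-1}(U)\simeq U\times\LL_{\bm'}.
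\end{equation}
By induction $\LL_{\bm}$ is a scheme, and it is a Zariski locally trivial bundle over $\Gr(m,n)$ with fiber $\LL_{\bm'}$. It is therefore smooth, proper and irreducible of the stated dimension.

For (1) we may assume that $H=\varphi^{-1}(H')$ with $H'$ of type $\bm'$. Then $H$ is a submodule because $\varphi$ is semilinear. It contains $V^N\W^n$, because $\varphi$ maps this group into $V^{N-m}\W^n\subseteq H'$. Its ideal is generated by $x_{1,0},\dots,x_{m,0}$ and the pullbacks of the generators for $H'$.

By (1), $H$ is determined by the summands $I_{p^j}\subseteq R\otimes A_{p^j}$ with $j<\ell$. Thus $\LL_{\bm}$ has a monomorphism to a finite product of Grassmannians. A proper monomorphism is a closed immersion \cite[18.12.6]{EGA}, so $\LL_{\bm}$ is projective.
\end{proof}

\begin{theorem}[\textbf{Main Theorem}]\label{main}
The functor $\mathcal{M}_N$ is represented by the disjoint union of the varieties $\LL_{\bm}$ with $\sum_jm_j=N$. In particular $\Lrn=\LL_{(1^{nr})}$ is a smooth projective variety of dimension $n(n-1)r$. It is therefore normal and locally a complete intersection.
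\end{theorem}

\begin{proof}
Only the comparison of the two functors remains. Over a field, change coordinates as above and apply \eqref{rec} repeatedly. This shows that every admissible subgroup has some type $\bm$, possibly with infinite sum. Suppose that it is the inverse image of a subgroup of $\W_N^n$ of codimension $c$. The Hilbert series of the latter is
\[
Q(t)\prod_{j<N}(1-t^{p^j})^{-n},\qquad Q(t)=\prod_{j\geq0}(1-t^{p^j})^{m_j}.
\]
By the Hilbert--Serre theorem, $Q$ is a polynomial vanishing to order exactly $c$ at $t=1$. For real $t$ with $0<t<1$, the value $Q(t)$ lies between $0$ and each partial product. So $\sum m_j\leq c$. The product is then finite, and $\sum m_j=c$.

Hence a flat family of codimension $N$ over a connected base belongs to exactly one $\LL_{\bm}$, and $\sum m_j=N$. Conversely, by Theorem~\ref{tower}(1), a member $H$ of such an $\LL_{\bm}$ is the inverse image of a submodule scheme $\overline{H}$ of $\W^n_N$. This is flat because $R[H]$ is a polynomial ring over $R[\overline{H}]$. Its fibers have codimension $N$ by the preceding paragraph.
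\end{proof}

\begin{remark}
The argument of \cite{HS} rests on its Lemma 3.10, according to which the spans of all bases of discriminant $nr$ form a smooth family over the irreducible scheme of such bases. Section~\ref{lv} shows that this is impossible. The proof there infers that a fiber is reduced from the fact that an integral group maps onto its points. Likewise the smooth degeneration in \cite[\S A.2]{HS} uses the relation $y_{q,\alpha_q}=ty^p_{s,\alpha_s-1}$. Its two sides have the different degrees $p^{\alpha_q}$ and $p^{\alpha_s}$, and it does not hold.
\end{remark}

\section{Comparison with the Set of Lattices}\label{cmp}

From now on write $\LL_N$ for $\LL_{(1^N)}$ and $e=N(n-1)$ for its dimension. We first determine which points of $\LL_N$ give the same lattice. We then identify those points by means of Chow forms \cite{CW}. Contracting a tower of this kind is also the approach of \cite{BS} and \cite{CL}. Here the contracting map is written down explicitly.

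\begin{lemma}\label{fib}
For $H\in\LL_N(k)$, the module $H(k)\subseteq F$ is a lattice of colength $N$. For each lattice $L\subseteq F$ of colength $N$, the set $\Phi_L=\{H:H(k)=L\}$ is closed, nonempty and connected. It is a point if $F/L$ is cyclic, and it has positive dimension otherwise.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. For $N>0$ use \eqref{triv} with $m=1$. Since $k$ is perfect, $\varphi$ is a semilinear bijection from $E(k)$, which has colength one in $F$, onto $F$. It carries $H(k)$ onto $H'(k)$. The first assertion follows by induction. Consequently $\Phi_L$ is defined by the closed conditions $v\in H(k)$, $v\in L$.

Let $\Lambda\subseteq\pr^{n-1}$ be the projective space of linear forms on $F/pF$ which vanish on $L$. It is nonempty, and it is a point exactly when $F/L$ is cyclic. The map $\pi$ sends $\Phi_L$ into $\Lambda$. In the coordinates attached to a point of $\Lambda$ we have $L\subseteq E(k)$, and the part of $\Phi_L$ over that point is $\Phi_{\varphi(L)}\subseteq\LL_{N-1}$. Here $F/\varphi(L)$ is cyclic if $F/L$ is. By induction $\Phi_L\to\Lambda$ is a closed surjection with connected fibers, and it is injective when $F/L$ is cyclic. The remaining assertions follow.
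\end{proof}

We shall use the classical resultant \cite{J}. For $w$ forms $g_1,\dots,g_w$ in $w$ variables, of positive degrees $d_1,\dots,d_w$, it is a polynomial over $\mathbb{Z}$ in their coefficients. It is homogeneous of degree $\prod_{l\neq i}d_l$ in the coefficients of $g_i$. Over $k$ it vanishes exactly when the forms have a common zero in $\pr^{w-1}$.

\begin{theorem}\label{coarse}
Let $N\geq1$. There are a normal projective variety $\X_N$, whose $k$-points are the lattices of colength $N$ in $F$, and a morphism $\rho:\LL_N\to\X_N$ sending $H$ to $H(k)$. The natural action of $\GL(n,\W_N)$ on $\X_N$ is algebraic. The lattices with cyclic quotient form an open set over which $\rho$ is an isomorphism, and its complement has codimension at least two.
\end{theorem}

\begin{proof}
Substitute $x_{i,j}=z_{i,j}^{p^j}$ for $j<N$, where the $z_{i,j}$ have degree one. This substitution is a homeomorphism of affine $nN$-space. For a lattice $L$ of colength $N$, the variety $L/p^NF$ is an affine $e$-space stable under the scalars $\xi(t)$. It therefore becomes the cone over an irreducible closed set $Z_L\subseteq\pr^{nN-1}$ of dimension $e-1$.

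Locally on $\LL_N$, Theorem~\ref{tower} gives equations $f_0,\dots,f_{N-1}$ for the universal subgroup, and $f_j$ becomes a form of degree $p^j$ in the $z$'s. Let $\lambda_1,\dots,\lambda_e$ be linear forms in the $z$'s with indeterminate coefficients, and put
\begin{equation}\label{chow}
C(\lambda)=\Res(f_0,\dots,f_{N-1},\lambda_1,\dots,\lambda_e).
\end{equation}
This is a form of fixed degree in those indeterminates. Its coefficients are local regular functions on $\LL_N$.

Let $C_H$ be its value at $H\in\Phi_L$. The zeros of $C_H$ are the tuples $\lambda$ with a common zero on $Z_L$. This set is the image of a vector bundle over $Z_L$, so it is irreducible. It is not the whole space, because $\dim Z_L=e-1$. Thus $C_H$ is a nonzero multiple of a power of an irreducible polynomial determined by $L$, and the exponent is fixed by the degree. So, up to a scalar, $C_H$ depends only on $L$. It also determines $L$, since a point $z$ lies outside $Z_L$ exactly when some tuple $\lambda$ vanishing at $z$ has $C_H(\lambda)\neq0$.

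As $\LL_N$ is reduced, the local maps $H\mapsto[C_H]$ glue to a morphism $\LL_N\to\pr^M$ whose nonempty fibers over $k$-points are the sets $\Phi_L$. Let
\[
\LL_N\xrightarrow{\ \rho\ }\X_N\longrightarrow\pr^M
\]
be its Stein factorization. Then $\X_N$ is finite over $\pr^M$ and $\rho_*\V_{\LL_N}=\V_{\X_N}$, so $\X_N$ is a normal projective variety. Its points are the lattices because the $\Phi_L$ are nonempty and connected.

The group $G=\GL(n,\W_N)$ acts on the functor $\LL_N$. The composite $G\times\LL_N\to\LL_N\to\X_N$ is constant on the fibers of $1\times\rho$. The latter map is proper and its direct image preserves the structure sheaf, so the composite factors through $G\times\X_N$.

Over the open set where its fibers are finite, $\rho$ is finite and hence an isomorphism. By Lemma~\ref{fib} this is the set of lattices with cyclic quotient. The inverse image of its complement has dimension at most $e-1$, and all fibers there have positive dimension. So the complement has dimension at most $e-2$.
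\end{proof}

The projectivity obtained here is not new. It follows from \cite{BS}, which also treats the functor of lattices on all perfect $k$-algebras.

\section{The Dense Orbit; the Canonical Bundle}\label{can}

Let $X_0$ be the Greenberg scheme $R\mapsto\pr^{n-1}(\W_N(R))$. Locally its points are unimodular rows $a=(a_1,\dots,a_n)$ of truncated Witt vectors, taken up to units. It is covered by $n$ charts $a_i=1$, each an affine $e$-space. The description of the lattice variety in \cite[Lemma 7.1, Theorem 7.3, Remark 7.5]{HS} says that it contains $X_0$ as its dense orbit, with complement of codimension two. We show that this rules out the complete intersection property.

Write $\HH$ for the pullback of the hyperplane bundle under the reduction map $X_0\to\pr^{n-1}$, and put $s=1+p+\dots+p^{N-1}$.

\begin{lemma}\label{orbit}
The open set of lattices with cyclic quotient in $\X_N$ is isomorphic to $X_0$. The Picard group of $X_0$ is generated by $\HH$, and the canonical bundle of $X_0$ is $\HH^{-ns}$.
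\end{lemma}

\begin{proof}
Send $a$ to the kernel of the map $\W_N^n\to\W_N$, $x\mapsto\sum a_ix_i$. Locally a linear change of coordinates turns this kernel into $\{x_1=0\}$, so it has type $(1^N)$. Two unimodular rows with the same kernel differ by a unit. We thus have a monomorphism $X_0\to\LL_N$ of smooth varieties of the same dimension. It is \'etale, hence an open immersion. By Lemma~\ref{fib} its image consists of the $H$ with $F/H(k)$ cyclic, and Theorem~\ref{coarse} gives the first assertion.

The prime divisor $a_{1,0}=0$ has class $\HH$, and its complement is the affine space $a_1=1$. So $\HH$ generates the Picard group.

Finally we find the order along this divisor of the standard volume form of the chart $a_1=1$. On the chart $a_2=1$, the coordinates of the first chart are the components of $a_1^{-1},a_1^{-1}a_3,\dots,a_1^{-1}a_n$. For $j\geq1$, the $j$'th component of a product $xy$ is $x_0^{p^j}y_j+y_0^{p^j}x_j$ plus a polynomial in earlier components. Hence the Jacobian matrix is triangular, with diagonal entries
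\[
\frac{\partial(a_1^{-1})_j}{\partial a_{1,j}}=-a_{1,0}^{-2p^j},\qquad
\frac{\partial(a_1^{-1}a_i)_j}{\partial a_{i,j}}=a_{1,0}^{-p^j}\qquad(i\geq3,\ 0\leq j<N).
\]
Its determinant is $\pm a_{1,0}^{-ns}$.
\end{proof}

This formula agrees with the computation on $X_0$ in \cite[Proposition 8.8]{HS}. The bundle, however, does not extend over the boundary.

\begin{theorem}\label{notlci}
Let $N=nr$ with $n\geq2$ and $r\geq1$. Let $X$ be a projective variety which contains $X_0$ as an open subset with complement of codimension at least two. If $X$ is normal, then $X\simeq\X_N$. In any case $X$ is not Gorenstein, and so it is not locally a complete intersection.
\end{theorem}

\begin{proof}
Suppose that $X$ is normal. Then sections of line bundles on $X$ extend uniquely from $X_0$. An ample bundle restricts to some $\HH^q$. We have $q>0$, since otherwise the inverse of the ample bundle would have a nonzero section. Hence
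\[
X\simeq\Proj\bigoplus_{d\geq0}H^0(X_0,\HH^{qd})\simeq\Proj\bigoplus_{d\geq0}H^0(X_0,\HH^{d}).
\]
The same applies to $\X_N$, so $X\simeq\X_N$. A Gorenstein $X$ would be Cohen--Macaulay and regular in codimension one, hence normal. It therefore suffices to show that the canonical sheaf $\omega$ of $\X_N$ is not invertible.

Let $\CC$ be the pullback to $\X_N$ of the hyperplane bundle of $\pr^M$, and put $\delta=\prod_{j<N}p^j$. The resultant \eqref{chow} has degree $\delta/p^j$ in the coefficients of $f_j$. We draw two conclusions from this.

First, $\CC|X_0\simeq\HH^{N\delta}$. To see this, write $\CC|X_0\simeq\HH^q$ and let $S\subseteq\W_N^n$ be the variety of unimodular rows. The map $S\to X_0\to\pr^M$ is then given by functions without common zero which are multiplied by $t^q$ when $a$ is replaced by $\xi(t)a$. It is also given by the coefficients of \eqref{chow}, with $f_j$ the $j$'th component of $\sum a_ix_i$. The same replacement multiplies $f_j$ by $t^{p^j}$, and so it multiplies these coefficients by $t^{N\delta}$. The two systems of functions differ by a unit on $S$. That unit is constant, because $S$ is the complement of a subspace of codimension $n\geq2$ in an affine space. Thus $q=N\delta$.

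Second, consider the morphism $\pr^1\to\LL_N\to\X_N$ given by Remark~\ref{line}. In \eqref{curve} only $f_{N-1}$ varies, and it is linear in $(u,v)$. The coefficients of \eqref{chow} are then forms of degree $\delta/p^{N-1}$ in $(u,v)$ without common zero. So $\CC$ has degree $\delta/p^{N-1}$ on this curve.

Now suppose that $\omega$ is invertible. By Lemma~\ref{orbit} and the first conclusion, $\omega^{-N\delta}\simeq\CC^{ns}$ on $X_0$, and hence on $\X_N$. By the second, the degree of $\omega^{-1}$ on the curve is
\[
\frac{ns}{N\delta}\cdot\frac{\delta}{p^{N-1}}=\frac{1+p+\dots+p^{N-1}}{r\,p^{N-1}}.
\]
Since $N\geq2$, the prime $p$ divides the denominator but not the numerator. This is a contradiction, because the degree of a line bundle is an integer.
\end{proof}

\begin{remark}
The case $n=2$, $r=1$ can be checked by hand. The two charts of $X_0$ are glued by inversion in $\W_2$, which is $(b_0,b_1)\mapsto(b_0^{-1},-b_0^{-2p}b_1)$. So $X_0$ is the total space of the line bundle of degree $2p$ on $\pr^1$. The only other lattice of colength two is $pF$. Thus $\X_2$ is the projective cone over the rational normal curve of degree $2p$, with vertex $pF$, and $\mathbb{L}at^2_1(K)$ is the ruled surface which resolves it. Over $k[[t]]$ the corresponding Schubert variety is a quadric cone, which is a hypersurface. The cone of degree $2p\geq4$ is not Gorenstein.
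\end{remark}

\end{document}
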